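\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Critical coupling and condensation of colors in Potts spin glass}
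\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Potts spin glass with $q$ colors, inverse temperature $\beta$ and ferromagnetic parameter $t$, H.-B.~Chen showed that color symmetry breaks at some $t_\cc\in(0,\infty)$. We prove that $t_\cc\geq\beta^2/2-C\beta\sqrt{q\log q}$ for all $q$ and $\beta$. Thus a fixed antiferromagnetic coupling preserves the symmetry down to zero temperature. We also find the sharp large-$q$ asymptotics of $\beta^2/2-t_\cc$ for all $\beta\gg\log q$. When $q^\eps\leq\beta^2\leq q^{1-\eps}$, we show that $t_\cc$ is the first of polynomially many first-order transitions, at which colors condense.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

The Euclidean (or Frobenius) inner product and norm are denoted by $\cdot$ and $|\cdot|$. Fix $q\geq2$ and $\beta>0$. Let $\Delta$ be the simplex of probability vectors in $\R^q$, and let $u=\one/q$ be its center. A configuration $\sigma\in\{1,\dots,q\}^N$ has a vector of color frequencies $m_N\in\Delta$ and an energy
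\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^Ng_{ij}1_{\{\sigma_i=\sigma_j\}},
\]
where the $g_{ij}$ are independent standard Gaussian variables. Following \cite{chen}, for $t\geq0$ and $x\in\R^q$ we set
\[
f(t,x)=\lim_{N\to\infty}\frac1N\E\log q^{-N}\sum_\sigma\exp\big(\beta H_N(\sigma)-\tau N|m_N|^2+Nx\cdot m_N\big),\qquad \tau=\frac{\beta^2}2-t.
\]
The standard model is $\tau=0$. In units of energy, the added antiferromagnetic coupling is $\tau/\beta$.

\subsection{Variational formula and color symmetry}

For $m\in\Delta$ and any admissible sequence $m^N\to m$, the limit
\[
\phi(m)=\lim_{N\to\infty}\frac1N\E\log\sum_{\sigma:\,m_N=m^N}e^{\beta H_N(\sigma)}
\]
exists and is continuous in $m$; see \cite{pan} and \cite[Theorem~1.7]{BS}. By Gaussian concentration,
\begin{equation}\label{e.f}
f(t,x)=\max_{m\in\Delta}\{G_t(m)+x\cdot m\}-\log q,\qquad G_t(m)=\phi(m)-\tau|m|^2.
\end{equation}
Let $\cM(t)$ be the set of maximizers of $G_t$. At $x=0$, the magnetization concentrates near this set. The maximizers of the Hopf--Lax formula $f(t,0)=\sup_y\{f(0,y)-|y|^2/4t\}$ used in \cite{chen} are the vectors $2tm$ with $m\in\cM(t)$.

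In this notation, \cite[Theorem~1.2 and Proposition~2.6]{chen} give $t_\cc\in(0,\infty)$ such that $\cM(t)=\{u\}$ for $t<t_\cc$ and $u\notin\cM(t)$ for $t>t_\cc$. Both color symmetry breaking and spontaneous magnetization begin at $t_\cc$. Since $|m|^2-|u|^2=|m-u|^2$, we have
\begin{equation}\label{e.tauc}
\tau_\cc:=\frac{\beta^2}2-t_\cc=\sup_{m\neq u}\frac{\phi(m)-\phi(u)}{|m-u|^2}.
\end{equation}
The size of $t_\cc$, the differentiability of $f(t_\cc,\cdot)$ at $0$, and the structure of $\cM(t)$ for $t>t_\cc$ are left open in \cite{chen}. We address these three questions.

\subsection{Main results}

\begin{theorem}[Location of $t_\cc$]\label{t.loc}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ such that $\tau_\cc\leq C\beta\sqrt{q\log q}$ for all $q\geq2$ and $\beta>0$.
\item Let $q\to\infty$ with $\beta/\log q\to\infty$, and set $\bar\beta=\min\{\beta,\sqrt{2q\log q}\}$. Then
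\[
\tau_\cc=(1+o(1))\,\beta\bar\beta\,\frac{\log(\bar\beta/\log q)}{\log q}.
\]
In particular, $\tau_\cc=(1+o(1))\beta\sqrt{(q\log q)/2}$ uniformly over $\beta\geq\sqrt{2q\log q}$.
\end{enumerate}
\end{theorem}

Call a color $a$ \emph{condensed} if $m_a>1/t$. Let $K_t(m)$ be the number of condensed colors, and let $d_t(m)$ be the total frequency of the other colors.

\begin{theorem}[Behavior at $t_\cc$]\label{t.first}
If $q\geq500$ and $\beta^2\leq q/10$, then $\cM(t_\cc)$ contains both $u$ and a vector $m$ with $\max_am_a\geq1/t_\cc>15/q$. Consequently $f(\cdot,0)$ is not differentiable at $t_\cc$, and $f(t_\cc,\cdot)$ is not differentiable at $0$.
\end{theorem}

To describe $t>t_\cc$, define
\begin{equation}\label{e.T}
T(\rho)=\min_{0<x\leq1}\Big\{\frac{\beta^2}2(1-x)+\frac{q^x}{e^2\rho x}\Big\},\qquad\rho>0.
\end{equation}

\begin{theorem}[Cascade of transitions]\label{t.cascade}
For every $\eps\in(0,1/2)$ there is $c>0$ such that the following holds for all large $q$, uniformly over $q^\eps\leq\beta^2\leq q^{1-\eps}$.
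\begin{enumerate}
\item We have $|t_\cc-T(1)|\leq\beta^2q^{-c}$.
\item Let $\rho\in[1/2,1]$, $t=T(\rho)$ and $m\in\cM(t)$. Each $m_a$ is either at most $2/q$ or at least $\eps\log q/(8\beta^2)$, and
\[
|d_t(m)-\rho|\leq q^{-c},\qquad K_t(m)=(1-\rho+o(1))\frac{\beta^2\log\beta^2}{2\log^2q}.
\]
If $\rho\leq3/4$, the coordinates of $m$ take at least $q^c$ distinct values.
\item There are at least $q^c$ values of $t\in(t_\cc,T(1/2)]$ at which $\cM(t)$ contains two vectors with different numbers of condensed colors. Every selection $t\mapsto m(t)\in\cM(t)$ has at least $q^c$ discontinuities in this interval, even modulo permutations of the colors.
\end{enumerate}
\end{theorem}

We make three comments.
\begin{itemize}
\item The bound $t_\cc>0$ of \cite{chen} guarantees symmetry under a coupling $\beta/2$, which diverges at zero temperature. Theorem~\ref{t.loc} replaces it by a constant and identifies the best constant for large $q$. Dividing \eqref{e.tauc} by $\beta$ and sending $\beta\to\infty$ gives the same guarantee for ground states.
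\item Without disorder there is one transition, after which one color dominates and the others stay equal \cite{EW}. Theorem~\ref{t.cascade} shows that disorder changes both the number of transitions and the pattern of symmetry breaking.
\item In Theorem~\ref{t.cascade}~(3), ``first-order'' refers to a jump of the magnetization. We prove a jump of $\partial_tf$ only at $t_\cc$. We do not determine the order of the transition for $\beta^2>q/10$, nor the sign of $\tau_\cc$ for small $q$.
\end{itemize}

\subsection{Related works}

The competition between glassy and ferromagnetic order in this model goes back to \cite{ES,GKS}. Panchenko \cite{pan} proved the Parisi formula. Bates and Sohn \cite{BS} reduced it to a scalar order parameter at $m=u$, and we rely on their result. Mourrat \cite{mourrat} showed that $\tau_\cc>0$ for $q\geq58$ in a range of $\beta$, by comparison with states that use fewer colors. Our lower bound in Theorem~\ref{t.loc} develops that comparison. Kim \cite{kim} proved $\tau_\cc\leq0$ at high temperature and symmetry breaking at zero temperature for $q\geq56$, and asked for the maximizers of $\phi$. Dey and Kang \cite{DK} studied high-temperature fluctuations. For two colors, the ferromagnetic boundary is studied in \cite{pei}. To our knowledge, no temperature-independent upper bound on $\tau_\cc/\beta$ for general $q$, and no further transition in $t$, had been proved.

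Several tools are borrowed. The nested first-moment bound is modeled on the generalized random energy model, especially the version in \cite{BK}. Planting as a way to reach the unplanted model appears in \cite{ACO}, and our coupling uses the F\"ollmer drift \cite{lehec} with the results of \cite{LM}. A single sparse cluster is analyzed by the replica method in \cite{EKPZ}, and its planted version in \cite{BMR}. At low temperature we use Guerra's interpolation \cite{guerra} and the diffusion of \cite{AC}. Log-concavity of this diffusion given the spin, combined with the Brascamp--Lieb inequality, was used in \cite{ho} for non-convex models; see also \cite{BM,CHI}.

\section{Proofs}

The proofs are arranged as follows.
\begin{itemize}
\item Section~\ref{s.basic} collects elementary estimates and proves Theorem~\ref{t.first}.
\item Sections~\ref{s.upper} and~\ref{s.lower} bound the free energy from above and below, with polynomially small errors in the regime of Theorem~\ref{t.cascade}.
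\item Section~\ref{s.cascade} deduces Theorem~\ref{t.cascade}.
\item Section~\ref{s.low} proves a quadratic upper bound on $\phi(m)-\phi(u)$ that is uniform in the temperature.
\item Section~\ref{s.loc} proves Theorem~\ref{t.loc}.
\end{itemize}

\subsection{Properties of the constrained free energy}\label{s.basic}

Write $\Ent(m)=-\sum_am_a\log m_a$, $\KL(m)=\log q-\Ent(m)$ and $h(p)=\Ent(p,1-p)$. Let $P=\mathbf{Id}-\one\one^\intercal/q$. Two configurations have overlap $R_{aa'}=N^{-1}\#\{i:\sigma_i=a,\ \sigma'_i=a'\}$, and $\E H_N(\sigma)H_N(\sigma')=N|R|^2$. By continuity, inequalities for $\phi$ need only be proved for rational $m$. The first lemma is known; see \cite[Section~2]{kim}.

\begin{lemma}\label{l.ann}
We have $\phi(m)\leq\Ent(m)+\frac{\beta^2}2\big((1-\frac2q)|m|^2+q^{-2}\big)$. If $\beta^2\leq q$, equality holds at $u$, so that $G_t(u)=\log q+t/q-\beta^2/(2q^2)$.
\end{lemma}

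\begin{proof}
Subtracting $q^{-1}N^{-1/2}\sum g_{ij}$ from $H_N$ leaves $\phi$ unchanged and turns the covariance into $N|PRP|^2$. Jensen's inequality gives the bound. For balanced pairs, Pinsker's inequality applied to each row gives
\[
\sum_{a,a'}R_{aa'}\log(q^2R_{aa'})\geq q|R-uu^\intercal|^2=q|PRP|^2.
\]
So for $\beta^2\leq q$, the second moment of the centered partition function is within a polynomial factor of its squared mean. The Paley--Zygmund inequality and Gaussian concentration give equality.
\end{proof}

\begin{lemma}\label{l.KL}
Let $0<t\leq q/15$, $d\in(0,1]$ and $p\in\Delta$, with $dp_a\leq1/t$ for all $a$. Then $\KL(p)\geq td|p-u|^2$, strictly if $p\neq u$. In particular, if also $\beta^2\leq q$, then $G_t(m)<G_t(u)$ for every $m\neq u$ with $K_t(m)=0$.
\end{lemma}

\begin{proof}
We have $\KL(p)=\sum_a\varphi(p_a)$ with $\varphi(x)=x\log(qx)-x+1/q$. If $qp_a\leq e^2$, Taylor's formula gives $\varphi(p_a)\geq\frac q{2e^2}(p_a-1/q)^2$, and $2e^2<15$. Otherwise $\varphi(p_a)>p_a\geq td(p_a-1/q)^2$. The last claim follows because Lemma~\ref{l.ann} gives $G_t(m)-G_t(u)\leq t|m-u|^2-\KL(m)$.
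\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.first}]
The map $\cM$ has a closed graph, so $u\in\cM(t_\cc)$. Comparison with a monochromatic state, for which $\phi=0$, gives $t_\cc-\beta^2/2\leq\log q+t_\cc/q$. Under our assumptions this forces $t_\cc<q/15$. By Lemma~\ref{l.KL}, every maximizer has a condensed color when $t_\cc<t\leq q/15$. Letting $t\downarrow t_\cc$ produces $m$. By \eqref{e.f}, both $(|u|^2,u)$ and $(|m|^2,m)$ are subgradients of $f$ at $(t_\cc,0)$, and $|m|^2>|u|^2$.
\end{proof}

\begin{lemma}[Forbidden frequencies]\label{l.gap}
If $\tau\geq0$, $m\in\cM(t)$ and $m_a>1/q$, then $\log(qm_a)\leq8\beta^2m_a$.
\end{lemma}

\begin{proof}
Choose $a'$ with $m_{a'}\leq1/q$. Let $m'$ be obtained from $m$ by moving a small mass $\eta$ from $a$ to $a'$. Consider configurations with an extra label $*$ of frequency $\eta$, taken from color $a$. Reading $*$ as $a$, or as $a'$, defines two Gaussian processes on this set. Their free energies with respect to the uniform measure converge to $(\phi-\Ent)(m)$ and $(\phi-\Ent)(m')$.

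The two sets of monochromatic ordered pairs differ in at most $4\eta m_aN^2$ elements. Hence the covariances differ by at most $8\eta m_aN$, and Gaussian interpolation shows that the free energies differ by at most $8\beta^2\eta m_a$. Since $|m'|\leq|m|$, maximality gives $\Ent(m')-\Ent(m)\leq8\beta^2\eta m_a$. Divide by $\eta$ and let $\eta\downarrow0$.
\end{proof}

\subsection{Upper bound on the free energy}\label{s.upper}

For $m\in\Delta$, set
\begin{equation}\label{e.ha}
\rho_a=1-\sum_{a'<a}m_{a'},\qquad h_a=\rho_ah(m_a/\rho_a)=\int_{\rho_{a+1}}^{\rho_a}\log\frac{er}{m_a}\,\d r,
\end{equation}
with $h_a=0$ if $m_a=0$. Then $\sum_ah_a=\Ent(m)$.

\begin{lemma}\label{l.chain}
For all $w_1\geq\dots\geq w_q\geq1$, we have $\phi(m)\leq\sum_a\big(w_ah_a+\beta^2m_a^2/(2w_a)\big)$.
\end{lemma}

\begin{proof}
Discard the empty colors. Let $X_a(\sigma)$ be the part of $H_N(\sigma)$ coming from color $a$, and put $s_a=X_a^2/(2N^2m_a^2)$. For fixed $\sigma$, the variables $2Ns_a$ are independent squares of standard Gaussians. The first $j$ color classes can be chosen in at most $\exp(N\sum_{a\leq j}h_a)$ ways. So for $\eta\in(0,1)$, with probability tending to one,
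\[
\sum_{a\leq j}s_a\leq\sum_{a\leq j}h_a+\eta\qquad\text{for all $j$ and $\sigma$}.
\]
We have $\beta X_a/N\leq w_as_a+\beta^2m_a^2/(2w_a)$. On the above event, summation by parts gives
\[
\sum_aw_as_a\leq(1-\eta)\sum_as_a+\sum_a(w_a-1)h_a+O(\eta).
\]
Finally, $\E\sum_\sigma\exp((1-\eta)N\sum_as_a)\leq\eta^{-q/2}e^{N\Ent(m)}$. Use Markov's inequality and Gaussian concentration, and let $\eta\downarrow0$.
\end{proof}

For the rest of this subsection, assume $0<t<\beta^2/2\leq q/20$. Define
\[
\kappa=\frac{\beta^2}{2\tau},\qquad\mu(w)=\frac{w^2}{\tau(\kappa-w)},\qquad U(r,w)=w\log\frac{e^2r}{\mu(w)},\qquad V(r)=\max_{1\leq w<\kappa}U(r,w).
\]
The map $\mu$ is an increasing bijection from $[1,\kappa)$ onto $[1/t,\infty)$. Using $w\geq1$, and substituting $x=1/w$ in \eqref{e.T}, we get
\begin{equation}\label{e.V}
V(r')-V(r)\geq\log(r'/r)\quad(r'\geq r),\qquad \operatorname{sign}(V(r)-\log q)=\operatorname{sign}(t-T(r)).
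\end{equation}

\begin{proposition}\label{p.upper}
Let $m_1\geq\dots\geq m_q$, $K=K_t(m)$ and $d=d_t(m)$. For $a\leq K$ and $r\in(\rho_{a+1},\rho_a]$, put $w(r)=\mu^{-1}(m_a)$. Then
\begin{equation}\label{e.upper}
G_t(m)\leq\log q+\frac tq+\int_d^1\big(U(r,w(r))-\log q\big)\d r,\qquad K=\int_d^1\frac{\d r}{\mu(w(r))}.
\end{equation}
Moreover, with $\eta=\beta^4/q^2$,
\begin{equation}\label{e.tclow}
t_\cc\geq\min\{\beta^2/2,\,T(e^\eta)\}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l.chain} with $w_a=\mu^{-1}(m_a)$ for $a\leq K$ and $w_a=1$ otherwise. For $a\leq K$ we have $(\beta^2/(2w_a)-\tau)m_a^2=w_am_a$. By \eqref{e.ha}, color $a$ therefore contributes $\int_{\rho_{a+1}}^{\rho_a}U(r,w_a)\d r$. If $d>0$, put $p_a=m_a1_{\{a>K\}}/d$. By Lemma~\ref{l.KL}, the other colors contribute $d\,\Ent(p)+td^2|p|^2\leq d\log q+t/q$. This proves \eqref{e.upper}, the formula for $K$ being immediate.

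If $t<T(e^\eta)$, then $V(1)<\log q-\eta$ by \eqref{e.V}. For $K\geq1$ we have $1-d>1/t$, so
\[
G_t(m)<\log q+t/q-\eta/t\leq G_t(u).
\]
The case $K=0$ is covered by Lemma~\ref{l.KL}. Hence $\cM(t)=\{u\}$, which gives \eqref{e.tclow}.
\end{proof}

\subsection{Lower bound on the free energy}\label{s.lower}

We would like to choose color classes of high energy one after another. However, each choice biases the couplings among the remaining sites. We control the bias through a coupling whose error has approximately rank one at each time.

\begin{lemma}\label{l.plant}
There is $p_0>0$ such that the following holds for $p\leq p_0$ and $\lambda=4h(p)/p^2$. Let $X_1,\dots,X_n$ be i.i.d.\ Bernoulli$(p)$, and let $(Z_{ij})_{i<j}$ be an independent standard Gaussian array. On an enlarged probability space, there is a symmetric matrix $E=E'+E''$ such that
\[
\big(Z_{ij}+\sqrt{\lambda/n}\,(X_iX_j-E_{ij})\big)_{i<j}
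\]
is a standard Gaussian array. The entries of $E$ and $E'$ lie in $[0,1]$, the matrix $E'$ is positive semi-definite, $\limsup_n n^{-1}\E\,\tr E'\leq p^{65/64}$, and $\E|E''|=o(n)$.
\end{lemma}

\begin{proof}
For a standard Gaussian $z$ independent of $X_1$, set
\[
\psi(s)=\E\log\big(1-p+pe^{\sqrt sz+sX_1-s/2}\big),\qquad\cI(\lambda')=\sup_{r\geq0}\{\psi(\lambda'r)-\lambda'r^2/4\}.
\]
We use the following from \cite[Theorems~1 and~2]{LM}. The function $\cI$ is convex, and for all but countably many $\lambda'$ the maximizer $r(\lambda')$ is unique. For such $\lambda'$, the overlap $n^{-1}x^1\cdot x^2$ of two independent posterior samples of $X$, given $(\sqrt{\lambda'/n}X_iX_j+Z_{ij})_{i<j}$, converges to $r(\lambda')$ in $L^2$. (The statement in \cite{LM} concerns the squared overlap, but here overlaps are nonnegative.) By the envelope theorem, $\cI'=r^2/4$ almost everywhere.

\emph{Step 1: $\cI(\lambda)\leq Cp^{33/32}$.}
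Write $L=\log(1/p)$, $h=h(p)$, $r=\theta p$ and $s=\lambda r=4\theta h/p$. Then $\lambda r^2/4=\theta^2h$ and $pL\leq h\leq p(L+1)$. Applying Jensen's inequality on $\{X_1=0\}$ gives
\[
\psi(s)\leq p\,\E\log\big(1+e^{s/2-L+\sqrt sz}\big).
\]
For $\theta\leq1/5$, this is at most $p^2e^s\leq3p^{6/5}$. For $1/5\leq\theta\leq3/4$, it is at most $(2\theta-1)_+h+Cp\sqrt L$. This is below $\theta^2h$ for small $p$, because $\theta^2-(2\theta-1)_+\geq1/25$ in that range.

For $\theta\geq3/4$, we use $\psi(s)=2\theta h-h+\mathsf H$, where $\mathsf H$ is the conditional entropy of $X_1$ given $\sqrt sX_1+z$. It gives $\psi(s)-\theta^2h\leq\mathsf H$. Since $h(x)\leq Cx^{3/4}(1-x)^{1/4}$ and $s\geq3L$, a Gaussian integral yields $\mathsf H\leq Cp^{3/4}e^{-3s/32}\leq Cp^{33/32}$. This proves the claim. For small $p$, it follows that
\begin{equation}\label{e.rint}
\int_0^1r(s\lambda)^2\,\d s\leq4\cI(\lambda)/\lambda\leq p^{65/32}.
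\end{equation}

\emph{Step 2: the coupling.}
Using independent Brownian bridges, realize $Z=B(1)$ for an array $B$ of Brownian motions independent of $X$. Let $Y_{ij}(s)=s\sqrt{\lambda/n}X_iX_j+B_{ij}(s)$. Let $\langle\cdot\rangle_s$ be the posterior given $Y$ up to time $s$. It depends only on $Y(s)$ and corresponds to $\lambda'=s\lambda$. Put
\[
E=\int_0^1\langle xx^\intercal\rangle_s\,\d s,\qquad E'=\int_0^1\langle x\rangle_s\langle x\rangle_s^\intercal\,\d s.
\]
By L\'evy's characterization, the innovation process $Y_{ij}(s)-\sqrt{\lambda/n}\int_0^s\langle x_ix_j\rangle_{s'}\d s'$ is a standard Brownian array. Its value at time $1$ is the array in the statement.

Next, $n^{-1}\E\,\tr E'\to\int_0^1r(s\lambda)\d s$, which is at most $p^{65/64}$ by \eqref{e.rint}. Finally,
\[
\big|\langle xx^\intercal\rangle_s-\langle x\rangle_s\langle x\rangle_s^\intercal\big|^2=\big\langle(x^1\cdot x^2)^2-2(x^1\cdot x^2)(x^1\cdot x^3)+(x^1\cdot x^2)(x^3\cdot x^4)\big\rangle_s.
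\]
This has expectation $o(n^2)$ for almost every $s$, so $\E|E''|=o(n)$.
\end{proof}

\begin{proposition}\label{p.lower}
Let $\tau\geq0$, $k<q$ and $m_1,\dots,m_k>0$. Define $\rho_j$ and $h_j$ by \eqref{e.ha}, and assume $0<p_j:=m_j/\rho_j\leq p_0$. With $\bar m=\max_jm_j$, we have
\[
\max G_t\geq\sum_{j=1}^k\Big(\beta\sqrt{2h_j}\,\big(m_j-\bar mp_j^{1/64}\big)-\tau m_j^2\Big)+\rho_{k+1}\log(q-k)-\frac{2\beta+\tau}{q-k}.
\]
\end{proposition}

\begin{proof}
Let $S_1=\{1,\dots,N\}$. Successively, let $A_j$ be a Bernoulli$(p_j)$ subset of $S_j$, and put $S_{j+1}=S_j\setminus A_j$. Let $Z^{k}$ be a standard Gaussian array independent of these sets.

For $j=k,\dots,1$, condition on $A_1,\dots,A_{j-1}$ and apply Lemma~\ref{l.plant} on $S_j$ to $1_{A_j}$ and $Z^j$. Call the new array $Z^{j-1}$, leaving all other entries unchanged, and call the error matrix $E_j$, extended by zero. By induction, $Z^{j-1}$ is standard Gaussian and independent of $A_1,\dots,A_{j-1}$. We may thus take $g_{ii'}+g_{i'i}=\sqrt2Z^0_{ii'}$ for $i<i'$.

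The coefficient $\sqrt{\lambda/n}$ at step $j$ is asymptotic to $2\sqrt{h_j/N}/m_j$. Since the sets $A_a$ are disjoint,
\[
\sum_a1_{A_a}^\intercal E_j1_{A_a}\leq\max_a|A_a|\,\tr E_j'+N|E_j''|.
\]
The right side has expectation at most $(\bar mm_jp_j^{1/64}+o(1))N^2$. The entries of $Z^k$ contribute zero in expectation. Therefore
\[
\liminf_{N\to\infty}N^{-3/2}\,\E\sum_a\sum_{i,i'\in A_a}g_{ii'}\geq\sum_j\sqrt{2h_j}\big(m_j-\bar mp_j^{1/64}\big).
\]
Restrict the partition function to configurations that use color $j$ exactly on $A_j$. Apply Jensen's inequality to a uniform coloring of $S_{k+1}$ by the other $q-k$ colors. Up to $o(1)$, these sites contribute an entropy $\rho_{k+1}\log(q-k)$ and add at most $1/(q-k)$ to the mean of $|m_N|^2$. Their mean energy is at least $-(2+o(1))N/(q-k)$, because $\E\|g\|_{\mathrm{op}}\leq2\sqrt N$.
\end{proof}

\subsection{Condensation of colors}\label{s.cascade}

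\begin{proof}[Proof of Theorem~\ref{t.cascade}]
All constants may depend on $\eps$.

\emph{Step 1: the explicit functions.}
Let $\rho\in[1/2,e]$. Testing $q^x=\beta^2/\log q$ in \eqref{e.T} shows that the minimizer is $x=\log\beta^2/\log q+o(1)$. It is unique by strict convexity. The first-order condition and the envelope theorem give
\begin{equation}\label{e.Tasym}
T(\rho)=\frac{\beta^2}2\Big(1-\frac{\log\beta^2}{\log q}+o(1)\Big),\qquad-\rho T'(\rho)=(1+o(1))\frac{\beta^2}{2\log q}.
\end{equation}
From now on, $t=T(\rho)$ with $\rho\in[1/2,1]$. Thus $t\asymp\tau\asymp\beta^2$, $\kappa=\log q/\log\beta^2+o(1)$, and $V(\rho)=\log q$. We have
\begin{equation}\label{e.conc}
\partial_w^2U=-\frac2w-\frac2{\kappa-w}-\frac w{(\kappa-w)^2}\leq-\frac2\kappa.
\end{equation}
For $r\in[1/4,1]$, solving $\partial_wU=0$ gives the maximizer $w_*(r)=\kappa(1-1/\ell)$. Here $\ell=\ell(r)\sim\log\beta^2$ solves $e^{\ell-1}(\ell-1)^2/\ell=2r\tau^2/\beta^2$. With $\mu_*=\mu(w_*)$, direct substitution yields
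\begin{equation}\label{e.star}
\mu_*=re^{1-\ell}=\frac{\kappa(\ell-1)^2}{\tau\ell}\sim\frac{2\log^2q}{\beta^2\log\beta^2},\qquad V(r)=\kappa\Big(\ell-\frac1\ell\Big)=\beta\sqrt{2\mu_*\log\frac{er}{\mu_*}}-\tau\mu_*.
\end{equation}
Differentiating the equation for $\ell$ gives
\begin{equation}\label{e.der}
\partial_rw_*\asymp(\log q)^{-2},\qquad\partial_t\log\mu_*=O(\beta^{-2}).
\end{equation}

\emph{Step 2: structure of the maximizers.}
Apply Proposition~\ref{p.lower} with $m_j=\mu_*(\rho_j)$, continuing as long as $\rho_j>\rho$. Then $m_j\asymp\beta^{-2}\log q$, $k=O(\beta^2/\log q)$, and $h_j=m_j\log(e\rho_j/m_j)+O(m_j^2)$. Also $\beta\sqrt{h_j}=O(\log q)$. By \eqref{e.star} and the monotonicity of $V$, there is $c_1=c_1(\eps)\in(0,\eps/2)$ such that
\[
\max G_t\geq\log q+\int_\rho^1(V(r)-\log q)\d r-O(q^{-2c_1}).
\]
Let $m\in\cM(t)$ be in decreasing order, and compare this with \eqref{e.upper}. We obtain
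\[
\int_d^1\big(V(r)-U(r,w(r))\big)\d r+\int_\rho^d(V(r)-\log q)\d r=O(q^{-2c_1}).
\]
Both terms are nonnegative. By \eqref{e.V}, the second is at least $(d-\rho)^2/2$, whatever the sign of $d-\rho$. Together with \eqref{e.conc}, this gives
\begin{equation}\label{e.stab}
|d-\rho|=O(q^{-c_1}),\qquad\int_d^1(w(r)-w_*(r))^2\d r=O(q^{-2c_1}).
\end{equation}
The function $1/\mu$ is bounded by $O(\beta^2)$ on $[1,\kappa)$, and so is its derivative. Hence
\begin{equation}\label{e.K}
K_t(m)=K_*(\rho)+O(\beta^2q^{-c_1}),\qquad K_*(\rho)=\int_\rho^1\frac{\d r}{\mu_*(r)}.
\end{equation}
This proves the estimates on $d_t$ and $K_t$ in (2).

If $w(\cdot)$ is constant on an interval $I$, then \eqref{e.der} gives $\int_I(w-w_*)^2\geq C^{-1}|I|^3(\log q)^{-4}$. By \eqref{e.stab}, $|I|\leq q^{-c_1/2}$. For $\rho\leq3/4$, there are therefore at least $q^{c_1/2}/5$ distinct frequencies.

Next we apply Lemma~\ref{l.gap}. If $m_a\geq1/t$, then $m_a\geq\eps\log q/(8\beta^2)>1/t$. If $1/q<m_a<1/t$, we first get $m_a=O(1/q)$, and then $m_a\leq2/q$ by a second application. This completes (2), and shows that no coordinate of a maximizer equals $1/t$.

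For $\rho=1-Cq^{-c_1}$ with $C$ large, \eqref{e.stab} gives $d<1$, so $t_\cc\leq T(\rho)$. Combining this with \eqref{e.tclow} and \eqref{e.Tasym} proves (1).

\emph{Step 3: counting transitions.}
In \eqref{e.K}, the function $\mu_*$ depends on $\rho$ through $t=T(\rho)$. By \eqref{e.Tasym} and \eqref{e.der},
\[
-K_*'(\rho)=\frac{1+O(1/\log q)}{\mu_*(\rho)}\asymp\frac{\beta^2}{\log q}.
\]
Choose $\lfloor q^{c_1/2}\rfloor$ disjoint closed subintervals of $[1/2,3/4]$, each of length $q^{-2c_1/3}$. Their images under $T$ are disjoint and lie in $(t_\cc,T(1/2)]$. Let $I$ be one of these images. By \eqref{e.K}, the values of $K_t$ on $\cM(t)$ at the two endpoints of $I$ form disjoint sets.

No coordinate of a maximizer equals $1/t$, so $K_t(m)$ is locally constant on the compact graph of $\cM$ over $I$. The sets
\[
\{t\in I:\ K_t(m)=j\text{ for some }m\in\cM(t)\},\qquad0\leq j\leq q,
\]
are therefore closed. They cover $I$ and at least two are nonempty, so two of them intersect. Local constancy also rules out a continuous selection on $I$, even modulo permutations. This proves (3).
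\end{proof}

\subsection{Color symmetry at low temperature}\label{s.low}

In this subsection, $C$ is an absolute constant. For $z\in\R^q$, write $\bar z=q^{-1}\sum_az_a$ and $\overline{z^2}=q^{-1}|z|^2$. Our goal is the following bound.

\begin{proposition}\label{p.quad}
If $\beta\geq\sqrt{2q\log q}$, then for all $m\in\Delta$,
\[
\phi(m)\leq\phi(u)+C_q\,\beta\sqrt{q\log q}\,|m-u|^2,
\]
where $C_q$ depends only on $q$, is bounded, and tends to $1/\sqrt2$ as $q\to\infty$.
\end{proposition}

\subsubsection*{The Parisi functional}
Put $b=\beta\sqrt{2/q}$ and $b_*=2\sqrt{\log q}$, so that the hypothesis above reads $b\geq b_*$. Let $\gamma$ be a finitely supported measure on $[0,1]$ of mass $b$, with an atom at $1$. Write $\gamma(s)=\gamma([0,s])$. Let $v=(v_a)_{a\leq q}$ be continuous, piecewise linear and nondecreasing on $[0,1]$, with $v(0)=0$. Let $\Phi$ solve
\[
\partial_s\Phi+\frac12\sum_av_a'(s)\big(\partial_a^2\Phi+\gamma(s)(\partial_a\Phi)^2\big)=0,\qquad\Phi(1,z)=\frac1b\log\sum_ae^{bz_a}.
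\]
The solution is given by finitely many Cole--Hopf steps. It is convex in $z$, and $\nabla\Phi\in\Delta$. With $v^0(s)=s\one$, set
\[
\cG(v,\lambda)=\Phi\Big(0,\lambda-\frac12\int_0^1\gamma v'\,\d s\Big),\qquad\Lambda=\int(1-s)^2\gamma(\d s),\qquad\cP(\gamma)=\cG(v^0,0)+\frac{q-1}{4q}\Lambda.
\]
The formula of Bates and Sohn \cite[Theorem~1.3]{BS} states that, for every $\beta>0$,
\begin{equation}\label{e.BS}
\phi(u)=b\inf_\gamma\cP(\gamma).
\end{equation}
To match the notation, take $\gamma/b$ as their order parameter; their Lagrange multiplier vanishes by symmetry. Their cavity field at overlap $s$ has covariance $b^2(sP+\one\one^\intercal/q)$, and the constant part has no effect. For $v=v^0$, the solution with terminal value $\Phi(1,Pz)$ is $\Phi(s,z)-\bar z-\frac1{2q}\int_s^1\gamma$. Their correction term is $-\frac b2(1-\frac1q)\int_0^1s\gamma(s)\d s$. Adding the two contributions gives $b\cP(\gamma)$.

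\subsubsection*{The diffusion}
Let $W$ be a Brownian motion in $\R^q$, with law $\P_0$ and filtration $(\cF_s)$. Put
\[
X_a(s)=\lambda_a-\frac12\int_0^1\gamma v_a'+\int_0^s\sqrt{v_a'}\,\d W_a.
\]
Define a joint law for $W$ and a color $\sa$ by
\begin{equation}\label{e.law}
\P(\d W,\ \sa=a)=\exp\Big(bX_a(1)-\int\Phi(s,X(s))\gamma(\d s)\Big)\P_0(\d W).
\end{equation}
We write $\P_a$ and $\E_a$ for conditioning on $\sa=a$. By It\^o's formula and Girsanov's theorem, as in \cite{AC}, $\P$ is a probability measure and
\[
M_a(s):=\P(\sa=a\mid\cF_s)=\partial_a\Phi(s,X(s)),\qquad\d\langle M_a\rangle\geq v_a'(\partial_a^2\Phi)^2\d s.
\]
Suppose that $X(1)$ depends smoothly on a parameter, with derivatives denoted by dots. Differentiating each Cole--Hopf step twice and summing by parts gives
\begin{equation}\label{e.diff}
\dot\cG=\E\dot X_\sa(1),\qquad\ddot\cG=\E\ddot X_\sa(1)+\int\E\,\Var\big(\dot X_\sa(1)\mid\cF_s\big)\gamma(\d s).
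\end{equation}
The same computation, started at time $s$, gives
\begin{equation}\label{e.hess}
\frac{\partial_a^2\Phi(s,X(s))}{M_a(s)}=\gamma(s)(1-M_a(s))+\E_a\Big[\int_{(s,1]}(1-M_a)\,\d\gamma\ \Big|\ \cF_s\Big].
\end{equation}
In particular, $\partial_a^2\Phi+\gamma(\partial_a\Phi)^2-\gamma\partial_a\Phi\geq0$ everywhere. The function $\widetilde\Phi(s,z)=\Phi(s,z-\frac12\int_s^1\gamma v')$ solves
\[
\partial_s\widetilde\Phi+\frac12\sum_av_a'\big(\partial_a^2\widetilde\Phi+\gamma(\partial_a\widetilde\Phi)^2-\gamma\partial_a\widetilde\Phi\big)=0.
\]
The comparison principle therefore yields
\begin{equation}\label{e.mono}
v_a'\leq\tilde v_a'\ \text{ for all }a\quad\Longrightarrow\quad\cG(v,\lambda)\leq\cG(\tilde v,\lambda).
\end{equation}

\begin{lemma}[Interpolation]\label{l.guerra}
Let $\cQ(z)=(1-\frac2q)\overline{z^2}+\frac1q\bar z^{\,2}$. If $v(1)=qm$, then for every $\lambda\in\R^q$,
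\[
\phi(m)/b\leq\cG(v,\lambda)-\lambda\cdot m+\frac14\int\cQ(v(1)-v(s))\gamma(\d s).
\]
\end{lemma}

\begin{proof}
Take a Ruelle cascade indexed by $\alpha$, with overlap law $\gamma/b$; see \cite[Chapters~2 and~3]{panbook}. Let $z^{i,a}_\alpha$ be Gaussian processes with covariance $v_a(\alpha\wedge\alpha')$, independent over $i$ and $a$. On configurations with frequencies $m$, interpolate between $\beta H_N(\sigma)$ and $b\sum_iz_\alpha^{i,\sigma_i}$.

Put $S_s=\diag(v(s))/q$ and $S=S_1$. The derivative of the interpolating free energy is
\[
\frac{\beta^2}2\E\big\langle-|S|^2-|R|^2+2R\cdot S_s\big\rangle,\qquad s=\alpha\wedge\alpha'.
\]
The rows and columns of $R-S$ sum to zero, so $R-S=P(R-S)P$. Completing the square bounds the integrand by $|P(S-S_s)P|^2-2S\cdot(S-S_s)$, and $|P(S-S_s)P|^2=\cQ(v(1)-v(s))/q$. By the invariance of the cascade, $s$ has law $\gamma/b$ throughout the interpolation.

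At the decoupled end, removing the constraint with a multiplier $\lambda'$ bounds the free energy by $b(\Phi(0,\lambda')-\lambda'\cdot m)$. Hence
\[
\phi(m)/b\leq\Phi(0,\lambda')-\lambda'\cdot m-\frac12\int_0^1\gamma\,m\cdot v'\,\d s+\frac14\int\cQ(v(1)-v(s))\gamma(\d s).
\]
Take $\lambda'=\lambda-\frac12\int_0^1\gamma v'$.
\end{proof}

\begin{lemma}[Near-minimizers]\label{l.flat}
As $q\to\infty$, we have $\phi(u)\geq(1-o(1))\beta\sqrt{2\log q/q}$ uniformly in $\beta$. If $b\geq b_*$ and $\cP(\gamma)\leq\phi(u)/b+1$, then $\Lambda\leq Cb_*$. Moreover, as $q\to\infty$, uniformly over such $b$ and $\gamma$,
\[
\Lambda/b_*\to1,\qquad\gamma(s)/b_*\to1\quad\text{for each }s\in(0,1).
\]
\end{lemma}

\begin{proof}
Comparison with $v=0$ in \eqref{e.mono} gives $\cG(v^0,0)\geq0$, so $\Lambda\leq8\cP(\gamma)$. Let $E_q=\E_0\max_aW_a(1)$, which is asymptotic to $b_*/\sqrt2$. For $v=v^0$, comparison with linear terminal data gives $\Phi(r,z)\geq\max_az_a+\frac12\int_r^1\gamma$. Jensen's inequality gives $\Phi(0,0)\geq\E_0\Phi(r,W(r))$. Hence
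\begin{equation}\label{e.Plow}
\cP(\gamma)\geq\sqrt r\,E_q-\frac12\int_0^r\gamma(s)\d s+\frac{q-1}{4q}\Lambda,\qquad r\in[0,1].
\end{equation}
At $r=1/2$, this reads
\begin{equation}\label{e.half}
\cP(\gamma)\geq\frac{E_q}{\sqrt2}+\frac14\int\min(s,1-s)^2\gamma(\d s)-\frac\Lambda{4q}.
\end{equation}
Thus $(1+2/q)\cP(\gamma)\geq E_q/\sqrt2$ for all $\gamma$, which proves the first claim.

If $b\geq b_*$, Lemma~\ref{l.chain} with all weights equal to $b/b_*$ gives $\phi(u)/b\leq b_*/2$. So $\Lambda\leq Cb_*$, and \eqref{e.half} gives $\int\min(s,1-s)^2\d\gamma=o(b_*)$. Any sequence therefore has a subsequence along which $\Lambda/b_*$ and all the $\gamma(s)/b_*$, $0<s<1$, converge to one finite constant $\theta$. By \eqref{e.Plow},
\[
\sqrt{r/2}-\theta r/2+\theta/4\leq1/2\qquad\text{for all }r\in[0,1].
\]
Equality holds at $r=1/2$, so the derivative in $r$ vanishes there. This forces $\theta=1$.
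\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.quad}]
We may assume that all $m_a$ are positive. Write $qm_a=1+\delta_a$, and fix $\gamma$ as in Lemma~\ref{l.flat}. Put $s_0=9/10$ and $\hat\gamma=s_0^{-1}\int_0^{s_0}\gamma(s)\d s$. Call $a$ \emph{regular} if $\delta_a\geq-1/10$. Let $\delta'_a=\delta_a$ for regular colors and $\delta'_a=0$ otherwise. Since $\bar\delta=0$, we have $0\leq\overline{\delta'}\leq10\overline{\delta^2}$.

\emph{Step 1: the trial path.}
For $r\in[0,1]$, set
\[
v^r_a(s)=s+r\delta'_a\min(s/s_0,1),\qquad m^r=u+r(m-u),\qquad\cH(r)=\min_\lambda\{\cG(v^r,\lambda)-\lambda\cdot m^r\}.
\]
The function being minimized is coercive and has positive definite Hessian modulo constant vectors. So $\cH$ is smooth, and $\P(\sa=a)=m_a^r$ at the minimizer. At $r=0$, the minimizer is $\lambda=0$ by symmetry.

Apply Lemma~\ref{l.guerra} with $v_a=v_a^1$ for regular colors and $v_a(s)=(1+\delta_a)s$ for the others. By \eqref{e.mono}, $\cG(v,\cdot)\leq\cG(v^1,\cdot)$. Also $v(1)-v(s)=(1-s)\one+z$, where $|z_a|\leq(1-s)|\delta_a|$ and $\bar z\leq0$. Therefore $\cQ(v(1)-v(s))\leq(1-s)^2(1-\frac1q+\overline{\delta^2})$, and
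\begin{equation}\label{e.step1}
\phi(m)/b\leq\cP(\gamma)+\frac\Lambda4\overline{\delta^2}+\cH(1)-\cH(0).
\end{equation}

\emph{Step 2: the conditional law.}
Fix $r$, the minimizing $\lambda$, and a regular color $a$. Put $D_a=(1+r\delta'_a/s_0)^{1/2}$, so that $D_a^2\geq8/9$. By \eqref{e.law} and the convexity of $\Phi$, the density of $\P_a$ with respect to $\P_0$ is a log-concave function of finitely many values of $W$. Let
\[
\omega_a=\E_aW_a(s_0),\qquad\xi_a=W_a(s_0)-\omega_a.
\]
By \cite[Theorem~5.1]{BL}, tilting a Gaussian measure by a log-concave function does not increase the centered absolute moments of order at least one of a linear functional. Hence $\E_a\xi_a^2\leq s_0$ and $\E_a|\xi_a|^3\leq C$.

Define $\eta_a=\int\min(s/s_0,1)(1-M_a(s))\gamma(\d s)\geq0$. Gaussian integration by parts, for the shift of $W_a$ by $\min(s,s_0)$, gives for every polynomial $F$
\[
\E_a[F(\xi_a)W_a(s_0)]=s_0\E_aF'(\xi_a)+s_0D_a\E_a[F(\xi_a)(\hat\gamma+\eta_a)].
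\]
Taking $F=1$ and then $F(\xi)=\xi^2$, we get
\begin{equation}\label{e.ibp}
\omega_a=s_0D_a(\hat\gamma+\E_a\eta_a),\qquad\E_a[\xi_a^2\eta_a]\leq\E_a\eta_a+C.
\end{equation}

\emph{Step 3: the derivatives of $\cH$.}
Sums over $a$ in this step run over regular colors. We have $\dot D_a=\delta_a/(2s_0D_a)$, $\ddot D_a=-\dot D_a^2/D_a$, and $m_a^r\dot D_a^2\leq C\delta_a^2/q$. Since $\cH$ is a minimum, $\cH''(r)$ is at most the second derivative obtained by moving $\lambda$ linearly from the minimizer with any velocity. Choose
\[
\dot\lambda_a=\tfrac12\delta_a\hat\gamma-\dot D_a\omega_a=-\tfrac12\delta_a\E_a\eta_a
\]
for regular colors, and $\dot\lambda_a=0$ otherwise. Then $\Xi_a:=\dot X_a(1)$ equals $\dot D_a\xi_a$ for regular colors and vanishes for the others. By \eqref{e.diff} and \eqref{e.ibp},
\[
\cH''(r)\leq-s_0\hat\gamma\sum_am_a^r\dot D_a^2+\int\E\,\Var(\Xi_\sa\mid\cF_s)\gamma(\d s)+\frac1q\sum_a\delta_a^2\,\E_a\eta_a.
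\]
For $s\leq s_0$, the integrand is at most $\E\,\Xi_\sa^2\leq s_0\sum_am_a^r\dot D_a^2$. For $s>s_0$, each $\Xi_a$ is $\cF_s$-measurable, so
\[
\Var(\Xi_\sa\mid\cF_s)\leq2\sum_aM_a(s)(1-M_a(s))\Xi_a^2.
\]
The integral over $(s_0,1]$ is thus at most $2\sum_am_a^r\dot D_a^2\E_a[\xi_a^2\eta_a]$, which is controlled by \eqref{e.ibp}.

At $r=0$, the value of $\E_a\eta_a$ does not depend on $a$, and \eqref{e.diff} gives $\cH'(0)=\frac12\overline{\delta'}\,\E_a\eta_a$. Finally,
\[
\E_a\eta_a\leq\gamma(s_0)-\hat\gamma+\chi_a,\qquad\text{where}\quad\chi_a=\E_a\int_{(s_0,1]}(1-M_a)\,\d\gamma.
\]
Let $\chi$ be the supremum of $\chi_a$ over $r$ and regular $a$. Taylor's formula now yields
\begin{equation}\label{e.step3}
\cH(1)-\cH(0)\leq C\big(1+\gamma(s_0)-\hat\gamma+\chi\big)\overline{\delta^2}.
\end{equation}

\emph{Step 4: the estimate of $\chi$.}
Under $\P_a$, the process $M_a$ has drift $\d\langle M_a\rangle/M_a$. Hence $\log M_a$ has drift $\frac12\d\langle M_a\rangle/M_a^2$. By \eqref{e.hess}, $\E_a[\partial_a^2\Phi/M_a]\geq\chi_a$ on $[0,s_0]$. Since $\log M_a(s_0)\leq0$, Jensen's inequality gives
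\begin{equation}\label{e.chi}
\tfrac12D_a^2(s_0-s)\chi_a^2\leq-\E_a\log M_a(s),\qquad0\leq s\leq s_0.
\end{equation}
We have $M_a(0)=m_a^r\geq1/(2q)$. Taking $s=0$ thus gives $\chi\leq Cb_*$ for every $q$.

To improve this for large $q$, consider $O=(1-M_a)/M_a$. It is a positive $\P_a$-martingale with $O(0)\leq2q$. By \eqref{e.hess}, on $[0,s_0]$,
\[
\frac{\d\langle O\rangle}{O^2}=\frac{\d\langle M_a\rangle}{M_a^2(1-M_a)^2}\geq D_a^2\gamma(s)^2\d s.
\]
Apply It\^o's formula to $O^{1/5}$ and use Lemma~\ref{l.flat}. We get
\[
\E_a\big[O(4/5)^{1/5}\big]\leq(2q)^{1/5}\exp\Big(-\frac2{25}\cdot\frac89\int_0^{4/5}\gamma(s)^2\d s\Big)\leq q^{\frac15\left(1-\frac{256}{225}\right)+o(1)}\to0.
\]
Since $-\log M_a=\log(1+O)\leq5O^{1/5}$, the bound \eqref{e.chi} at $s=4/5$ shows that $\chi\to0$, uniformly in $m$, $b$ and $\gamma$.

\emph{Step 5: conclusion.}
By Lemma~\ref{l.flat}, $\gamma(s_0)\leq100\Lambda\leq Cb_*$ for every $q$, and $\gamma(s_0)-\hat\gamma=o(b_*)$ as $q\to\infty$. So \eqref{e.step1} and \eqref{e.step3} give
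\[
\phi(m)/b\leq\cP(\gamma)+C_q'\,\frac{b_*}4\,\overline{\delta^2},
\]
where $C_q'$ depends only on $q$, is bounded, and tends to $1$. Let $\gamma$ run along a minimizing sequence in \eqref{e.BS}. Since $\overline{\delta^2}=q|m-u|^2$ and $qbb_*/4=\beta\sqrt{(q\log q)/2}$, the result follows.
\end{proof}

\subsection{Critical point}\label{s.loc}

\begin{proof}[Proof of Theorem~\ref{t.loc}]
For $\beta\geq\sqrt{2q\log q}$, Proposition~\ref{p.quad} and \eqref{e.tauc} give the upper bounds in both parts. For smaller $\beta$, we have $\tau_\cc<\beta^2/2$ by \cite{chen}. This proves (1). It also proves the upper bound in (2) when $q/10\leq\beta^2\leq2q\log q$, because there $\log(\beta/\log q)/\log q\to1/2$.

For $\beta^2\leq q/10$, we use \eqref{e.tclow} with $\eta\leq1$, and substitute $z=x\log q$ in \eqref{e.T}. With $B=e^3\beta^2/(2\log^2q)\to\infty$, we get
\[
\tau_\cc\leq\frac{\beta^2}{2\log q}\sup_{z>0}\Big(z-\frac{e^z}{Bz}\Big)_+\leq(1+o(1))\frac{\beta^2\log B}{2\log q}.
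\]
This is the required upper bound.

For the lower bound, let $u_k$ be uniform on $k$ of the colors, and put $\theta=\bar\beta^2/(2q\log q)\leq1$. Apply Lemma~\ref{l.flat} to the model with $k$ colors, and Lemma~\ref{l.chain} with all weights equal to $\beta/\bar\beta$. For $k\to\infty$ with $k<q$, this gives
\[
\phi(u_k)\geq(1-o(1))\beta\sqrt{\frac{2\log k}k},\qquad\phi(u)\leq\frac\beta{\bar\beta}(1+\theta)\log q,\qquad\tau_\cc\geq\frac{\phi(u_k)-\phi(u)}{1/k-1/q}.
\]
Passing to a subsequence, we may assume $\theta\to\theta_0\in[0,1]$.

If $\theta_0=0$, then $\bar\beta=\beta$ eventually. Put $L=2\log(\beta/\log q)$ and $k=\lfloor\beta^2L/(2\log^2q)\rfloor$. Then $k\leq\theta q$, $\log k\sim L$, and $\phi(u_k)\geq(2-o(1))\log q$. Hence $\tau_\cc\geq(1-o(1))k\log q$, as required.

If $\theta_0>0$, take $k=\lfloor\vartheta q\rfloor$ for a fixed $\vartheta\in(0,\theta_0)$. Then
\[
\liminf\frac{2\tau_\cc}{\beta\bar\beta}\geq\frac{2\sqrt{\theta_0/\vartheta}-1-\theta_0}{\theta_0(1/\vartheta-1)}.
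\]
The right side tends to $1$ as $\vartheta\uparrow\theta_0$, including when $\theta_0=1$. Since $\log(\bar\beta/\log q)/\log q\to1/2$ in this case, the proof is complete.
\end{proof}

\end{document}
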